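\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\heading}[1]{\par\bigskip\bigskip\noindent{\bf #1}\par\nopagebreak\bigskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\begin{center}
{\bf COUNTING THE ENDS OF A MINIMAL SUBMANIFOLD\\
WITH A LOGARITHMIC CUTOFF}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
{\small
We give a short proof of Tkachev's theorem that a properly immersed minimal
submanifold of $\R^n$ with compact boundary and finite projective volume has
finitely many ends. The proof is a single integration by parts against an
explicit cutoff function, and it gives the best constant in every dimension.
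\par}

\bigskip
Let $x:M\to\R^n$ be a proper minimal immersion of a $p$-dimensional manifold,
$p\ge1$, whose boundary $\Sigma$ is compact and possibly empty. We write
$\M=(M,x)$. For a compact set $F\subset M$, count the components of
$M\setminus F$ whose closure is not compact. The supremum of these counts over
all $F$ is the \emph{number of ends} $\ell(M)$.

For complete two-dimensional minimal surfaces of finite total curvature,
$\ell(M)$ is finite by Osserman's theorem \cite{Os}. V.~G.~Tkachev
\cite[Theorem~2]{T} replaced the curvature hypothesis by the finiteness of the
\emph{projective volume} $V_p(\M)$, defined in part~1. In all dimensions and
codimensions he proved that
\begin{equation}\label{tk}
\ell(M)\le\frac{2^p}{\omega_p}\,V_p(\M),
\end{equation}
where $\omega_p$ is the $(p-1)$-dimensional measure of the unit sphere
$S^{p-1}$. Q.~Chen \cite{Ch} bounded the number of ends of a complete properly
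immersed minimal submanifold by the supremum of its volume ratios, without the
factor $2^p$. V.~Gimeno and S.~Markvorsen \cite{GM} extended the volume ratio
bound with the factor $2^p$ to curved ambient spaces.

All three works count ends by the volume of $\M$ in large balls. To reach
(\ref{tk}) from such a count, one has also to bound that volume by $V_p(\M)$,
which controls only a logarithmic average of the volume ratios. In \cite{T}
this is done through the monotonicity of the flux across spheres, the coarea
formula and an identity between flux and volume. The count itself uses a
separate lower volume bound, regular level sets and the maximum principle.

The proof in part~2 omits this passage through volume and flux. It rests on the
observation that the integral defining $V_p(\M)$ is the one that appears when a
logarithmic cutoff is inserted in the classical estimate of a function by the
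potential of its gradient. That estimate takes a few lines to prove, and the
theorem follows by one substitution. We need no monotone quantity, no integrals
over level sets, no maximum principle and no result of \cite{T}. The same
substitution replaces $2^p$ by $1$ when $p\ge2$. This constant is Chen's, and
what we offer is the proof. The sources of its ingredients are named in
Remark~\ref{credit}.

Part~1 fixes the notation. Part~3, which is not needed for (\ref{tk}), carries
the better constant over to Tkachev's integral-geometric bound.

\heading{1. The projective volume}

We give $M$ the induced metric and integrate against its volume measure, so no
orientation is needed. The superscripts $\top$ and $\bot$ denote tangential and
normal parts. For $b\in\R^n\setminus x(M)$ put $M_b(R)=\{|x-b|<R\}\subset M$.
Following \cite{T}, define
$$
V_p(\M)=\limsup_{R\to\infty}\frac1{\ln R}\int_{M_b(R)}\frac1{|x-b|^p}.
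$$
The choice of $b$ is immaterial. Indeed, for another such point $b'$ we have
$M_b(R)\subset M_{b'}(R+|b-b'|)$, the ratio $|x-b|/|x-b'|$ tends to $1$ at
infinity, and compact sets contribute nothing to the upper limit. We take $b=0$
and write
$$
I(R)=\int_{M_0(R)}|x|^{-p},\qquad
V_p(\M)=\limsup_{R\to\infty}\frac{I(R)}{\ln R}.
$$

Minimality means that $\Delta x=0$. It is used only through the formula
\begin{equation}\label{div}
\dv\,(x-a)^\top=\tfrac12\Delta|x-a|^2=p\qquad(a\in\R^n).
\end{equation}
We shall also use that the divergence of a Lipschitz tangent field with compact
support in $M\setminus\Sigma$ has integral zero.

\begin{example}\label{plane}
For a $p$-plane, polar coordinates give $V_p(\M)=\omega_p$. It has one end if
$p\ge2$ and two ends if $p=1$. Note that $\omega_1=2$.
\end{example}

\heading{2. The bound for the number of ends}

\begin{theorem}\label{main}
Let $\M$ be a properly immersed $p$-dimensional minimal submanifold of $\R^n$
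with compact boundary, and suppose that $V_p(\M)<\infty$. Then
$$
\ell(M)\le\frac{c_p}{\omega_p}\,V_p(\M),
\qquad\text{where } c_1=2 \text{ and } c_p=1 \text{ for } p\ge2 .
$$
In particular, $\ell(M)$ is finite and {\rm(\ref{tk})} holds.
\end{theorem}

By Example~\ref{plane}, no $c_p$ can be lowered. We first prove the potential
estimate.

\begin{lemma}\label{pot}
Let $\varphi\ge0$ be a Lipschitz function with compact support in
$M\setminus\Sigma$. If $m\in M\setminus\Sigma$ and $a=x(m)$, then
$$
\omega_p\,\varphi(m)\le\int_M|\nabla\varphi|\,|x-a|^{1-p}.
$$
\end{lemma}

\begin{proof}[Proof of the lemma]
For $\delta>0$ put $y=x-a$, $\rho=\max\{|y|,\delta\}$ and $Y=\rho^{-p}y^\top$.
Since $|\nabla\rho|\le1$ and $|y|\le\rho$, formula (\ref{div}) gives
$$
\dv Y=p\rho^{-p}-p\rho^{-p-1}\langle\nabla\rho,y^\top\rangle\ge0
$$
almost everywhere, and $\dv Y=p\delta^{-p}$ on $\{|y|<\delta\}$. Also
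$|Y|\le|y|^{1-p}$. Hence
$$
\frac p{\delta^p}\int_{\{|y|<\delta\}}\varphi
\le\int_M\varphi\dv Y
=-\int_M\langle\nabla\varphi,Y\rangle
\le\int_M|\nabla\varphi|\,|y|^{1-p}.
$$
The set $\{|y|<\delta\}$ contains the geodesic ball of radius $\delta$ about
$m$, whose volume is $(1+o(1))\,\omega_p\delta^p/p$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F\subset M$ be compact, and let $E_1,\dots,E_k$ be distinct components of
$M\setminus F$ with noncompact closure. Fix $s>1$ such that $|x|<s$ on
$F\cup\Sigma$. By properness, $|x|$ is unbounded on each connected set $E_j$.
So for every large $t>s$ there are points $m_j\in E_j$ whose images
$a_j=x(m_j)$ satisfy $|a_j|=t^2$.

Given $R>t^3$, let $\psi(r)$ be the continuous function that vanishes outside
$(s,R)$, equals $1$ on $[t,t^3]$, and is affine in $\ln r$ on $[s,t]$ and on
$[t^3,R]$. Put $\varphi_j=\psi(|x|)$ on $E_j$ and $\varphi_j=0$ elsewhere.
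This function vanishes on the open set $\{|x|<s\}$, which contains $\Sigma$
and the frontier of $E_j$. It is therefore Lipschitz, with compact support in
$M\setminus\Sigma$. Moreover $\varphi_j(m_j)=1$.

Up to a null set, $\nabla\varphi_j$ vanishes outside two parts of $E_j$, on
which we have
\begin{align*}
|\nabla\varphi_j|&\le\frac1{|x|\ln(t/s)},
 & |x-a_j|&\ge(t-1)|x| && \text{if } s<|x|<t,\\
|\nabla\varphi_j|&\le\frac1{|x|\ln(R/t^3)},
 & |x-a_j|&\ge(1-1/t)|x| && \text{if } t^3<|x|<R.
\end{align*}
Apply Lemma~\ref{pot} to $\varphi_j$ at $m_j$ and add over the disjoint sets
$E_j$:
$$
k\,\omega_p\le(t-1)^{1-p}\,\frac{I(t)}{\ln(t/s)}
+(1-1/t)^{1-p}\,\frac{I(R)}{\ln(R/t^3)}.
$$
Take upper limits, first as $R\to\infty$ and then as $t\to\infty$. The second
term gives $V_p(\M)$. The first gives $0$ if $p\ge2$, and $V_p(\M)$ if $p=1$.
Thus $k\omega_p\le c_pV_p(\M)$, as required.
\end{proof}

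\begin{remark}\label{credit}
Lemma~\ref{pot} is not new. In flat space it follows from
\cite[Lemma~7.14]{GT}. On submanifolds it is a form of the mean value
inequalities of Michael and Simon \cite{MS}; see also \cite[\S\S17--18]{S}.
The field $Y$ is the one from which the monotonicity formula is derived.
Logarithmic cutoffs are a standard tool for proving parabolicity, and the idea
of centring an estimate at a distant point of each end is already in
\cite[Lemma~1]{T}.
\end{remark}

Chen's bound follows, with a compact boundary allowed. Let $A(r)$ be the volume
of $M_0(r)$, and let $\Theta=\limsup_{r\to\infty}pA(r)/(\omega_pr^p)$. This
number does not depend on the centre of the balls.

\begin{corollary}
If $p\ge2$, then $\ell(M)\le\Theta$.
\end{corollary}

\begin{proof}
We may assume $\Theta<\infty$. Fubini's theorem gives
$$
I(R)=R^{-p}A(R)+p\int_0^RA(r)\,r^{-p-1}\,dr ,
$$
and $A$ vanishes near $r=0$. Hence $V_p(\M)\le\omega_p\Theta$, and
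Theorem~\ref{main} applies.
\end{proof}

\heading{3. Intersections with planes and the number of ends}

Suppose now that $\Sigma=\varnothing$ and $p<n$, and recall that
$0\notin x(M)$. Let $d\gamma$ be the rotation invariant probability measure on
the $(n-p)$-planes $\gamma$ through $0$, and put
$\mathcal N=\int\#x^{-1}(\gamma)\,d\gamma$. The next estimate is contained in
Theorem~1 and Lemma~2 of \cite{T}. We shorten its first step with a logarithmic
cutoff; the second step is Tkachev's.

\begin{lemma}\label{avg}
$V_p(\M)\le\frac p2\,\omega_{p+1}\,\mathcal N$.
\end{lemma}

\begin{proof}
Put $q=|x^\bot|^2|x|^{-p-2}$. By (\ref{div}), $\dv(|x|^{-p}x^\top)=pq$.
Integrating this against $\max\{\ln(R/|x|),0\}$, we get
$$
\int_{M_0(R)}\frac{|x^\top|^2}{|x|^{p+2}}=p\int_{M_0(R)}q\,\ln\frac R{|x|}.
$$
The integrand on the left equals $|x|^{-p}-q$. With $h=\min|x|>0$, it follows
that $I(R)\le(1+p\ln(R/h))\int_Mq$ for $R>h$. So $V_p(\M)\le p\int_Mq$.

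The map $\sigma=x/|x|:M\to S^{n-1}$ has Jacobian
$J\sigma=|x^\bot|\,|x|^{-p-1}\ge q$. The area formula and the spherical Crofton
formula \cite[3.2.48]{F} state that any smooth map $\sigma$ from a
$p$-manifold to $S^{n-1}$ satisfies
$$
\int_MJ\sigma=\frac{\omega_{p+1}}2\int\#\sigma^{-1}(\gamma)\,d\gamma .
$$
Here $\sigma^{-1}(\gamma)=x^{-1}(\gamma)$, and the lemma follows.
\end{proof}

Theorem~\ref{main} and Lemma~\ref{avg} give the bound of
\cite[Corollary~3]{T}, for a centre off the submanifold, with its constant
divided by $2^p$.

\begin{corollary}
Let $\M$ be a properly immersed minimal submanifold of $\R^n$ without boundary,
of dimension $2\le p<n$, and let $b\notin x(M)$. If almost every $(n-p)$-plane
through $b$ has at most $k$ preimages in $M$, then
$$
\ell(M)\le\frac{p\,\omega_{p+1}}{2\,\omega_p}\,k .
$$
\end{corollary}

\end{document}
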